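\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ML}{\mathrm{ML}}
\newcommand{\Sent}{\mathrm{Sent}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Base}{\mathsf{Base}}
\newcommand{\Th}[1]{\mathsf{#1}}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\cl}[1]{\mathcal{#1}}

\begin{document}
\title{The Modal Logics of the Friedman--Sheard\\ Theories of Truth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1987, Friedman and Sheard \cite{FS} listed twelve principles for a self-applicable truth predicate and showed that exactly nine sets of them are maximally consistent. Reading the box as the truth predicate assigns a modal logic to each of these theories, just as reading it as provability assigns $\mathbf{GL}$ to arithmetic. This logic has been known for one of the nine, the theory usually called $\Th{FS}$. We determine it for all nine, and for Cantini's supervaluational theory $\Th{VF}$.\\
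We also determine the nine logics in the presence of the axiom that only sentences are true. Seven are unchanged. The other two acquire infinitely many new principles and become decidable logics with no finite axiomatization. One of them lies strictly between $\mathbf{GL}$ and $\mathbf{GL.3}$.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Self-Referential Truth}
A sentence and the assertion that it is true appear to be interchangeable. The liar paradox shows that, over classical arithmetic, they cannot always be. One response is to split the equivalence into weaker principles and to ask which of them can be held together. Typical principles are the following:
\begin{itemize}
\item whatever has been proved may be declared true;
\item if a sentence is true, then it is true that it is true;
\item no sentence is true together with its negation;
\item if all instances of a universal sentence are true, then so is the sentence.
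\end{itemize}
Friedman and Sheard \cite{FS} carried out this program for twelve axioms and rules. They found nine maximal consistent combinations, now called $\Th A,\ldots,\Th I$. The proof-theoretic strength of these theories is known \cite{LR}. The theory $\Th D$ is the familiar $\Th{FS}$, and Cantini's $\Th{VF}$ \cite{Ca} is an extension of $\Th H$.

\subsubsection*{Solovay's Question}
The first three principles above look like principles of modal logic. This suggests asking about truth what Solovay \cite{So} asked about provability. A \emph{realization} $*$ sends propositional variables to sentences, commutes with the connectives, and satisfies $(\Box\varphi)^*=T\gn{\varphi^*}$. The \emph{modal logic} of a theory $S$ is
\[
\ML(S)=\{\varphi \mid S\vdash\varphi^* \text{ for every realization } *\}.
\]
This logic cannot simply be read off the axioms of $S$, for two reasons. First, $S$ has the diagonal lemma, which produces L\"ob's axiom from principles that do not imply it in modal logic. Second, the fourth principle above has no propositional counterpart, but it may have propositional consequences. We will see that it does.

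Nicolai and Stern \cite{NS} determined the modal logics of the Kripke--Feferman theories, and found an axiom that is not visible in their usual presentation. As they explain, the work of Czarnecki and Zdanowski \cite{CZ} and of Standefer \cite{St} identifies the modal logic of $\Th D$ as $\mathbf{KDD_c}$. The theory $\Th A$ is degenerate, since it calls every sentence true. To our knowledge, the question has remained open for the other seven theories and for $\Th{VF}$. We answer it here.

\subsection{The Main Idea and the Main Results}
To refute a modal formula, we have to turn a modal countermodel into extensions of the truth predicate. A world should call true exactly the sentences that hold in the worlds it sees. On a well-founded frame this is a definition by recursion. On a frame with cycles it runs into the liar. We therefore replace each world by a descending hierarchy of classes of models, and verify a formula with $n$ nested boxes at level $n$. Any one proof in the theory is sound from some level on, and this is enough to exclude it.

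In the following statement, $\oplus$ forms normal extensions, while $+$ forms extensions closed only under modus ponens. The logic $\mathbf K^-$ is $\mathbf K$ with necessitation restricted to tautologies. All theories and axioms are listed in Section 2.

\begin{thm}\label{main1}
\begin{itemize}
\item[$(i)$] $\ML(\Th E)=\mathbf K\oplus\mathbf D\oplus\mathbf{C4}$ and $\ML(\Th F)=\mathbf K\oplus\mathbf{C4}$.
\item[$(ii)$] $\ML(\Th A)=\mathbf K\oplus\Box\bot$ and $\ML(\Th D)=\mathbf K\oplus\mathbf D\oplus\mathbf{D_c}$.
\item[$(iii)$] $\ML(\Th G)=\mathbf{GL}$.
\item[$(iv)$] $\ML(\Th B)=\mathbf K^-+\mathbf D+\mathbf{D_c}+\mathbf 4$ and $\ML(\Th C)=\mathbf K^-+\mathbf D+\mathbf{D_c}+\mathbf{C4}$.
\item[$(v)$] $\ML(\Th H)=\mathbf K^-+\mathbf T+\mathbf 4$ and $\ML(\Th I)=\mathbf K^-+\mathbf 4+\mathbf{C4}$.
\item[$(vi)$] $\ML(\Th{VF})=\mathbf K^-+\mathbf T+\mathbf 4+\mathbf{Neg}+\Box\mathbf D$.
\end{itemize}
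\end{thm}

The principles of Friedman and Sheard say nothing about numbers that do not code sentences. Let $S^+$ be $S$ together with the axiom that only sentences are true, with the rules of $S$ applying to the enlarged theory. The added axiom is provable in $\Th{VF}$, and it holds automatically if every number codes a sentence. It looks like a harmless convention, but it changes two of the logics. Put $h_n=\Box^{n+1}\bot\wedge\neg\Box^n\bot$ and
\begin{align*}
\delta_n&=\Box^n(\Box\bot\to p)\vee\Box^n(\Box\bot\to\neg p),\\
\lambda_n&=\Box(h_n\to p)\vee\Box(h_n\to\neg p).
\end{align*}

\begin{thm}\label{main2}
\begin{itemize}
\item[$(i)$] $\ML(S^+)=\ML(S)$ for $S\in\{\Th A,\Th B,\Th C,\Th D,\Th E,\Th H,\Th I\}$.
\item[$(ii)$] $\ML(\Th F^+)=\mathbf K\oplus\mathbf{C4}\oplus\{\delta_n\mid n\geq1\}$.
\item[$(iii)$] $\ML(\Th G^+)=\mathbf{GL}\oplus\{\lambda_n\mid n\geq0\}$.
\end{itemize}
The logics in $(ii)$ and $(iii)$ are decidable and are not finitely axiomatizable.
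\end{thm}

Part $(iii)$ needs the most work. The axioms $\lambda_n$ say that there is just one world of each finite height. Completeness therefore requires incomparable worlds of infinite height, and the sentences that distinguish them must be built from the truth predicate alone. We obtain such sentences by a complexity argument: without them, the set of consequences of $\Th G^+$ in $\omega$-logic would be hyperarithmetical.

Several ingredients come from earlier work. Naming worlds by self-referential sentences is Solovay's method \cite{So}. Handling frames with cycles by proving the truth lemma level by level along a hierarchy is the technique that Akbar Tabatabai \cite{AT} uses for $\mathbf{S4}$. The hierarchies and fixed points with which we interpret the rules are variants of the consistency arguments of \cite{FS} and of the supervaluational constructions of Kripke \cite{Kr} and Cantini \cite{Ca}. Possible worlds semantics for a predicate is studied by Halbach, Leitgeb and Welch \cite{HLW}. Stretching a point at which reflection holds is a standard device of provability logic \cite{Bo,Vi}.

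\section{Preliminaries}
This section fixes the theories and the modal logics, and states the classical results that we use.

\subsection{Theories of Truth}
The language has the logical symbols $\bot,\neg,\to,\forall,=$, enough primitive recursive function symbols to code syntax, and a unary predicate $T$. We identify expressions with their codes. As with the usual codings, we assume that infinitely many numbers lie outside the set $\Sent$ of sentences. We write $TA$ for $T\gn A$. Formal quantifiers $\forall A$ range over sentences, and $TA(\dot x)$ says that the result of substituting the numeral of $x$ in $A$ is true.

The theory $\Base$ is Peano arithmetic, with induction for all formulas of this language, together with:
\begin{itemize}
\item[(B1)] $\forall A\,\forall B\,(T(A\to B)\to(TA\to TB))$;
\item[(B2)] $\forall A\,(A\text{ is a theorem of first-order logic}\to TA)$;
\item[(B3)] $\forall A\,(A\text{ is a correct closed equation or negated equation}\to TA)$.
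\end{itemize}
The twelve optional principles are as follows. In and Out are schemata with parameters. The other axioms are single sentences, universally quantified over $A$.
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
In & $A\to TA$ & Out & $TA\to A$\\
Rep & $TA\to TTA$ & Del & $TTA\to TA$\\
Cons & $\neg(TA\wedge T\neg A)$ & Comp & $TA\vee T\neg A$\\
U-Inf & $\forall x\,TA(\dot x)\to T\forall xA$ & E-Inf & $T\exists xA\to\exists x\,TA(\dot x)$\\
Intro & from $A$ infer $TA$ & Elim & from $TA$ infer $A$\\
$\neg$Intro & from $\neg A$ infer $\neg TA$ & $\neg$Elim & from $\neg TA$ infer $\neg A$
\end{tabular}
\end{center}
Each of the nine theories consists of $\Base$, U-Inf and the principles in its row:
\begin{center}
\begin{tabular}{c|l}
$\Th A$ & In, Intro, Rep, Del, Comp, $\neg$Elim, E-Inf\\
$\Th B$ & Rep, Cons, Comp, E-Inf\\
$\Th C$ & Del, Cons, Comp, E-Inf\\
$\Th D$ & Intro, Elim, $\neg$Intro, $\neg$Elim, Cons, Comp, E-Inf\\
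$\Th E$ & Intro, Elim, $\neg$Intro, Del, Cons\\
$\Th F$ & Intro, Elim, $\neg$Elim, Del\\
$\Th G$ & Intro, Elim, $\neg$Elim, Rep\\
$\Th H$ & Out, Elim, $\neg$Intro, Rep, Del, Cons\\
$\Th I$ & Elim, $\neg$Elim, Rep, Del
\end{tabular}
\end{center}
The axiom added in $S^+$ is
\[
\forall x\,(Tx\to\Sent(x)).\tag{Sent}
\]
The theory $\Th{VF}$ (see \cite[Definition 1]{DH}) can be presented as $\Th H$ together with
\[
\forall A\,(T\neg TA\to T\neg A),\qquad \forall A\,T\neg(TA\wedge T\neg A),\qquad T\gn{\forall x(Tx\to\Sent(x))}.
\]

\begin{rem}
It is common to replace (B3) by the statement that the axioms of a weak arithmetic are true. In the presence of U-Inf this gives the same theories. One may also allow free variables in the rules. Our arguments about the rules then apply instance by instance.
\end{rem}

\subsection{Modal Logics}
Modal formulas are built from variables using $\bot,\neg,\to,\Box$. We use these schemata:
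\begin{center}
\begin{tabular}{ll@{\qquad}ll}
$\mathbf D$ & $\neg(\Box\varphi\wedge\Box\neg\varphi)$ & $\mathbf{D_c}$ & $\Box\varphi\vee\Box\neg\varphi$\\
$\mathbf 4$ & $\Box\varphi\to\Box\Box\varphi$ & $\mathbf{C4}$ & $\Box\Box\varphi\to\Box\varphi$\\
$\mathbf T$ & $\Box\varphi\to\varphi$ & $\mathbf{Neg}$ & $\Box\neg\Box\varphi\to\Box\neg\varphi$
\end{tabular}
\end{center}
The schema $\Box\mathbf D$ is $\Box\neg(\Box\varphi\wedge\Box\neg\varphi)$. The logic $\mathbf K^-$ is the closure under modus ponens of the tautologies $\tau$, the formulas $\Box\tau$, and the formulas $\Box(\varphi\to\psi)\to(\Box\varphi\to\Box\psi)$.

If $S$ contains $\Base$, then $\ML(S)$ contains $\mathbf K^-$ and is closed under substitution and modus ponens. If $S$ also has Intro, then $\ML(S)$ is normal. Clearly $\ML(S)\subseteq\ML(S^+)$. We identify a modal formula without variables with its realization.

A frame $(W,R)$ is \emph{dense} if $wRv$ implies $wRzRv$ for some $z$. A \emph{dead end} is a point with no successor. The canonical frame of a normal logic containing $\mathbf{C4}$ is dense, and it is serial if the logic contains $\mathbf D$. The logic $\mathbf{GL}=\mathbf K\oplus\Box(\Box p\to p)\to\Box p$ is complete for finite transitive irreflexive frames. For these facts, and for filtrations and bounded morphisms, see \cite{CZa}.

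\subsection{Classical Theorems}
For $X\subseteq\omega$, we write $X\vDash A$ if $A$ holds in the standard model of arithmetic with $T$ interpreted as $X$. The first result is the $\omega$-completeness theorem of Henkin and Orey \cite{CK}.

\begin{thm}\label{omega}
Let $\Gamma$ be a set of sentences that contains the correct closed equations and negated equations and is closed under first-order consequence and the $\omega$-rule. If $A\notin\Gamma$, then some $Y\subseteq\omega$ satisfies $\Gamma$ and $\neg A$.
\end{thm}

We also need three facts of hyperarithmetical theory \cite{Sa}.

\begin{thm}\label{hyp}
\begin{itemize}
\item[$(i)$] If an arithmetical class of sets has exactly one member, then that member is $\Delta^1_1$.
\item[$(ii)$] (Kleene) If $P(X,n)$ is $\Pi^1_1$, then so is $\exists X\in\Delta^1_1\,P(X,n)$.
\item[$(iii)$] (Suslin--Kleene) For each $\Delta^1_1$ set $Z$ there are an arithmetical well-founded relation $\lhd$ on $\omega$ and a recursive function $g$ such that $n\in Z$ iff $g(n)\in\mathrm{Win}$. Here $\mathrm{Win}$ is defined by recursion: $x\in\mathrm{Win}$ iff $y\notin\mathrm{Win}$ for some $y\lhd x$.
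\end{itemize}
\end{thm}

Part $(iii)$ is the existence of a recursive Borel code for $Z$, with union and complement both expressed by the single operation ``not all of''.

\section{Truth Models}
We now describe the worlds from which all our countermodels are made. We then prove the lemma that accounts for the new axioms in Theorem \ref{main2}.

\subsection{Definitions and Examples}
\begin{dfn}
For a class $\cl C$ of subsets of $\omega$, and for $X\subseteq\omega$, put
\begin{align*}
J(\cl C)&=\{A\in\Sent\mid Y\vDash A\text{ for all }Y\in\cl C\},\\
\Mod(X)&=\{Y\subseteq\omega\mid Y\vDash A\text{ for all }A\in X\cap\Sent\}.
\end{align*}
\end{dfn}

Thus $J(\cl C)$ behaves like a world whose successors are the members of $\cl C$. Note that $J$ reverses inclusion.

\begin{lem}\label{basic}
\begin{itemize}
\item[$(i)$] If $X\cap\Sent=J(\cl C)$, then $X$ satisfies $\Base$ and U-Inf. It satisfies Cons if $\cl C\neq\emptyset$. It satisfies Comp and E-Inf if $\cl C$ is a singleton.
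\item[$(ii)$] If $X$ satisfies $\Base$ and U-Inf, then $X\cap\Sent=J(\Mod(X))$.
\end{itemize}
\end{lem}
\begin{proof}
Part $(i)$ is immediate, because the arithmetical part of every model is standard. Part $(ii)$ is Theorem \ref{omega} for $\Gamma=X\cap\Sent$.
\end{proof}

\begin{exam}\label{full}
The set $\Sent=J(\emptyset)$ plays the role of a dead end. It satisfies the axioms of $\Th A^+$, $\Th F^+$, $\Th G^+$ and $\Th I^+$, and it satisfies no sentence $\neg TA$. Hence, in any class of models that contains it, no premise of $\neg$Elim is valid.
\end{exam}

\subsection{Discussion}
If $X\cap\Sent=J(\cl C)$ and (Sent) is not required, we may add numbers outside $\Sent$ to $X$ and use them as a name for $X$. With (Sent) this is impossible, and $X$ is determined by $\cl C$. In particular there is only one dead end. The theories can prove facts of this kind about their own models, by the following lemma.

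Let $S$ contain $\Base$, U-Inf and Intro. Call a formula $P(x)$ \emph{regular} if $S$ proves (B1)--(B3) and U-Inf with $P$ in place of $T$. For a regular $P$ and an arithmetical formula $\theta$, we have $S\vdash\theta(x)\to P\gn{\theta(\dot x)}$, by induction on the negation normal form of $\theta$.

\begin{lem}\label{det}
Let $P$ be regular.
\begin{itemize}
\item[$(i)$] For every sentence $B$, the predicate $A\mapsto P(B\to A)$ is regular. So is $T\gn{P(\dot x)}$.
\item[$(ii)$] If $S\vdash\forall x\,(P\gn{T\dot x}\vee P\gn{\neg T\dot x})$, then $S\vdash\forall A\,(P(A)\vee P(\neg A))$.
\end{itemize}
\end{lem}
\begin{proof}
The first assertion of $(i)$ follows by first-order logic under $P$. For the second, apply Intro to the four statements about $P$ and instantiate them under $T$. The side conditions of the instances are arithmetical, so they hold under $T$ whenever they hold. This gives (B1)--(B3). For U-Inf, first use U-Inf for $T$ to obtain, under $T$, that $P$ holds of all instances. Then apply the statement U-Inf for $P$ under $T$.

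For $(ii)$, argue in $S$ by induction on the number of logical symbols in $A$. Equations are decided by (B3). An atom $Tt$ is equivalent under $P$ to $T\dot x$, where $x$ is the value of $t$, so the hypothesis applies. The connectives are handled by (B1) and (B2). For $\forall xB$, either $P$ holds of all numerical instances of $B$, and U-Inf applies, or $P$ holds of the negation of some instance, and hence of $\neg\forall xB$.
\end{proof}

\section{The Theories $\Th E$ and $\Th F$}
The axiom Del corresponds to density. A finite dense frame with at least one edge has a cycle, so we cannot define its worlds by recursion. Indeed, $\Th E$ has no model with standard arithmetic at all \cite{Mc}. This is where the hierarchy is needed.

\subsection{Soundness}
\begin{thm}\label{soundEF}
$\ML(\Th F)$ contains $\mathbf K\oplus\mathbf{C4}$, and $\ML(\Th E)$ contains $\mathbf K\oplus\mathbf D\oplus\mathbf{C4}$. Moreover, $\delta_n\in\ML(\Th F^+)$ for all $n\geq1$.
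\end{thm}
\begin{proof}
Only the last assertion needs an argument. Let $T^1=T$ and $T^{k+1}(x)=T\gn{T^k(\dot x)}$. By Lemma \ref{det}$(i)$, both $T^n$ and $P(A):=T^n(T\bot\to A)$ are regular. The theory $\Th F^+$ proves
\[
\forall x\,(\Sent(x)\to(T\bot\to Tx))\qquad\text{and}\qquad\forall x\,(\neg\Sent(x)\to\neg Tx).
\]
By Intro, it proves that $T^n$ holds of both sentences. So it proves $P\gn{T\dot x}$ when $x$ is a sentence, and $P\gn{\neg T\dot x}$ when $x$ is not. By Lemma \ref{det}$(ii)$ it proves $\forall A\,(P(A)\vee P(\neg A))$, which gives every realization of $\delta_n$.
\end{proof}

\subsection{Completeness}
We begin with the rules. Let $S$ be one of $\Th F,\Th F^+,\Th E^+$. Let $\cl C_0$ consist of all subsets of $\omega$ if $S=\Th F$, and of all subsets of $\Sent$ otherwise. Define
\[
\cl C_{n+1}=\{X\in\cl C_0\mid X\text{ satisfies the axioms of }S\text{ and }J(\cl C_n)\subseteq X\}.
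\]

\begin{lem}\label{levels}
Every theorem of $S$ holds throughout $\cl C_n$ for all sufficiently large $n$.
\end{lem}
\begin{proof}
By induction, $\cl C_{n+1}\subseteq\cl C_n$. We show, also by induction, that $J(\cl C_n)\in\cl C_{n+1}$. The class $\cl C_n$ is nonempty, so by Lemma \ref{basic} only Del has to be checked. Suppose $TA\in J(\cl C_n)$. This is impossible for $n=0$, since $\emptyset\in\cl C_0$. For $n>0$ we have $J(\cl C_{n-1})\in\cl C_n$, so $A\in J(\cl C_{n-1})\subseteq J(\cl C_n)$.

Now use induction on derivations. The axioms hold throughout $\cl C_1$. If $A\in J(\cl C_n)$, then $TA\in J(\cl C_{n+1})$, which handles Intro. If $TA\in J(\cl C_{n+1})$, then $A\in J(\cl C_n)$, because $J(\cl C_n)\in\cl C_{n+1}$. This handles Elim. In $\Th E^+$, the rule $\neg$Intro follows from Intro and Cons. For $\Th F$ and $\Th F^+$, every $\cl C_n$ contains $\Sent$, so $\neg$Elim never applies.
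\end{proof}

Under (Sent), a world can be recognized only by what it sees. Call a frame \emph{extensional} if distinct points have distinct sets of successors.

\begin{lem}\label{ext}
Every finite dense model with at most one dead end is a bounded morphic image of a finite dense extensional model. The latter is serial if the former is.
\end{lem}
\begin{proof}
Let $w_1,\ldots,w_k$ be the points that are not dead ends, and put $N=2k+5$. Take as new points the pairs $(w_c,i)$ with $i\in\mathbb Z/N\mathbb Z$, together with the dead end $d$, if there is one. Define
\begin{align*}
(w_c,i)\,R'\,(w_e,j)&\iff w_cRw_e\text{ and }j\notin\{i,i+c\},\\
(w_c,i)\,R'\,d&\iff w_cRd,
\end{align*}
and let $d$ remain a dead end. The projection is a bounded morphism, and we pull the valuation back along it. Seriality is preserved.

For density, let $(w_c,i)R'(w_e,j)$ and choose $w_b$ with $w_cRw_bRw_e$. Then $(w_b,l)$ is an intermediate point for any $l\notin\{i,i+c,j,j-b\}$. An edge to $d$ is treated in the same way.

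By density, each $w_c$ has a successor that is not a dead end. Hence the second coordinates of the successors of $(w_c,i)$ form exactly the complement of $\{i,i+c\}$. Since $1\leq c<N/2$, this set determines $c$ and $i$. So the new frame is extensional.
\end{proof}

\begin{lem}\label{dense}
Suppose $\varphi$ fails in a model on a finite dense frame $(W,R)$. Then $\varphi\notin\ML(\Th F)$. If the frame is extensional, then $\varphi\notin\ML(\Th F^+)$. If it is extensional and serial, then $\varphi\notin\ML(\Th E^+)$.
\end{lem}
\begin{proof}
Let $S$ be the theory in question. If $S=\Th F$, choose distinct numbers $j_w\notin\Sent$, and put $t_w=\{j_w\}$ and $\tau_w=T\bar j_w\wedge\bigwedge_{v\neq w}\neg T\bar j_v$. Otherwise put $t_w=\emptyset$ and $\tau_w=\top$. The diagonal lemma with a parameter gives pairwise distinct sentences $\sigma_w$ such that, provably,
\begin{equation}\label{label}
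\sigma_w\ \leftrightarrow\ \tau_w\wedge\bigwedge_{wRv}\neg T\neg\sigma_v\wedge\bigwedge_{\text{not }wRv}T\neg\sigma_v.
\end{equation}
These sentences are mutually exclusive, either because of the $\tau_w$ or by extensionality. Define $Z_{-1}(w)=\{\neg\sigma_v\mid\text{not }wRv\}$ and, for $n\geq0$,
\begin{align*}
\cl K_0(w)&=\{X\in\cl C_0\mid X\vDash\sigma_w\},\\
Z_n(w)&=J\Big(\bigcup_{wRv}\cl K_n(v)\Big),\\
\cl K_{n+1}(w)&=\{X\in\cl K_0(w)\mid X\text{ satisfies the axioms of }S\text{ and }Z_n(w)\subseteq X\}.
\end{align*}
Straightforward inductions give $\cl K_{n+1}(w)\subseteq\cl K_n(w)\subseteq\cl C_n$. It follows that $Z_{n-1}(w)\subseteq Z_n(w)$ for $n\geq1$. For $n=0$ this inclusion holds by mutual exclusion.\\

\textbf{Claim 1.} $Z_{n-1}(w)\cup t_w\in\cl K_n(w)$ for all $n\geq0$ and all $w$.\\

For $n=0$ this follows from (\ref{label}). Assume the claim for $n$, and let $X=Z_n(w)\cup t_w$. Each $\cl K_n(v)$ is a nonempty class of models of $\sigma_v$. Hence $\neg\sigma_v\in X$ iff not $wRv$, and so $X\vDash\sigma_w$. By Lemma \ref{basic}, and by seriality when $S=\Th E^+$, it remains to check Del.

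Suppose $TA\in Z_n(w)$, and let $wRv$. Choose $z$ with $wRzRv$. The set $Z_{n-1}(z)\cup t_z$ belongs to $\cl K_n(z)$, so it satisfies $TA$. Thus $A\in Z_{n-1}(z)\subseteq Z_n(z)$, and $A$ holds throughout $\cl K_n(v)$. As $v$ was arbitrary, $A\in Z_n(w)$. This proves Claim 1.

Now put $p^*=\bigvee_{w\Vdash p}\sigma_w$.\\

\textbf{Claim 2.} If $\psi$ has modal depth at most $n$ and $X\in\cl K_n(w)$, then $X\vDash\psi^*$ iff $w\Vdash\psi$.\\

Use induction on $\psi$. Variables and connectives are clear. Let $X\in\cl K_{n+1}(w)$, and let $\psi$ have depth at most $n$. If $w\Vdash\Box\psi$, then $\psi^*\in Z_n(w)\subseteq X$. Otherwise choose $v$ with $wRv$ and $v\nVdash\psi$. The sentence $\psi^*\to\neg\sigma_v$ holds throughout $\cl K_n(v)$ by the induction hypothesis, and throughout the other classes $\cl K_n(u)$ by mutual exclusion. So it belongs to $X$. But $\neg\sigma_v\notin X$, since $X\vDash\sigma_w$. By (B1), $\psi^*\notin X$. This proves Claim 2.

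If $w\nVdash\varphi$, the two claims show that $\varphi^*$ fails somewhere in $\cl C_n$ for every large $n$. By Lemma \ref{levels}, $S\nvdash\varphi^*$.
\end{proof}

\begin{thm}\label{compEF}(Completeness)
The logics of $\Th E$, $\Th E^+$, $\Th F$ and $\Th F^+$ are as stated in Theorems \ref{main1} and \ref{main2}. The logic $\ML(\Th F^+)$ is decidable and not finitely axiomatizable.
\end{thm}
\begin{proof}
Let $L$ be one of the three modal logics involved, and let $\varphi\notin L$. Take the submodel of the canonical model generated by a point $x$ that refutes $\varphi$. It is dense, and it is serial if $L$ contains $\mathbf D$.

If $L$ contains all $\delta_n$, this submodel has at most one dead end. This is clear if $x$ is a dead end. Otherwise, by density, any two dead ends are reached from $x$ in exactly $n$ steps for a common $n\geq1$. By $\delta_n$ they contain the same formulas, so they are equal.

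Take the smallest filtration through the subformulas of $\varphi$ and of $\Box\bot$. It preserves density and seriality, and its dead ends are the classes of dead ends. Apply Lemma \ref{dense}, using Lemma \ref{ext} first in the cases of $\Th E^+$ and $\Th F^+$. With Theorem \ref{soundEF} and $\ML(\Th E)\subseteq\ML(\Th E^+)$, this gives the four equalities.

A dense frame with at most one dead end validates every $\delta_n$. So the bound on the size of the filtration gives decidability. Finally, take a root with two disjoint paths of length $n$, each ending in its own dead end, and make every point other than the two dead ends reflexive. This frame is dense and validates $\delta_k$ for $k<n$, but not $\delta_n$. Hence no finite set of the $\delta_k$ axiomatizes the logic over $\mathbf K\oplus\mathbf{C4}$, and the logic is not finitely axiomatizable.
\end{proof}

\section{The Theories $\Th A$ and $\Th D$}
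The first of these theories is degenerate, and the logic of the second is known \cite{CZ,St}. We include short proofs, which also cover (Sent).

\begin{thm}
The logic of $\Th A$ and of $\Th A^+$ is $\mathbf K\oplus\Box\bot$. The logic of $\Th D$ and of $\Th D^+$ is $\mathbf K\oplus\mathbf D\oplus\mathbf{D_c}$.
\end{thm}
\begin{proof}
Let $B\leftrightarrow\neg TB$. Applying In to $B$ gives $\neg B$ and $TB$. Applying it to $\neg B$ then gives $T\neg B$. So $\Th A\vdash T\bot$. Conversely, $\Sent$ satisfies every theorem of $\Th A^+$. Realizing the variables by $\top$ and $\bot$ therefore refutes every formula that fails at a dead end.

Soundness for $\Th D$ is clear. Let $\cl C_0$ consist of all subsets of $\Sent$, and put $\cl C_{n+1}=\{J(\{X\})\mid X\in\cl C_n\}$. The axioms of $\Th D^+$ hold in $\cl C_n$ for $n\geq1$. Since $J(\{X\})\vDash TA$ iff $X\vDash A$, all four rules preserve the property of holding throughout $\cl C_n$ for all large $n$.

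A formula $\varphi$ outside the logic fails in a model in which every point has exactly one successor. By unravelling to the depth of $\varphi$ and closing the path, we may assume that the frame is a finite cycle. It is extensional, so we can take $\sigma_w$ as in (\ref{label}) with $\tau_w=\top$, and put $p^*=\bigvee_{w\Vdash p}\sigma_w$. Let $X_0(w)=\{\neg\sigma_v\mid\text{not }wRv\}$, and let $X_{n+1}(w)=J(\{X_n(v)\})$, where $v$ is the successor of $w$. By induction, $X_n(w)$ belongs to $\cl C_n$, satisfies $\sigma_w$, and agrees with $w$ on all formulas of depth at most $n$. Hence $\Th D^+\nvdash\varphi^*$.
\end{proof}

\section{The Theory $\Th G$}
In $\Th G$ the predicate $T$ satisfies L\"ob's derivability conditions, and U-Inf closes it under the $\omega$-rule. Without (Sent), worlds can carry names, and the logic is $\mathbf{GL}$. With (Sent), there is only one dead end, hence only one world that sees just the dead end, and so on. We will show that this determinacy at finite heights is the only new phenomenon.

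\subsection{Soundness}
\begin{thm}\label{soundG}
$\mathbf{GL}\subseteq\ML(\Th G)$. Moreover, for every $n$,
\[
\Th G^+\vdash\forall A\,\big(T(h_n\to A)\vee T(h_n\to\neg A)\big),
\]
and hence $\lambda_n\in\ML(\Th G^+)$.
\end{thm}
\begin{proof}
The first assertion is the usual derivation of L\"ob's axiom from Intro, (B1), Rep and the diagonal lemma.

For the second, assume the assertion for all $k<n$. By Lemma \ref{det}, it is enough to prove in $\Th G^+$ that for each $x$ either $T(h_n\to T\dot x)$ or $T(h_n\to\neg T\dot x)$. If $x$ is not a sentence, the second alternative follows by applying Intro to (Sent). So let $x$ be a sentence $A$. By the induction hypothesis there are two cases. In both we use (B1) and (B2) under $T$, where they are available by Intro.

Suppose $T(h_k\to A)$ for all $k<n$. Since $\Box^n\bot\to\bigvee_{k<n}h_k$ is a tautology, we get $T(\Box^n\bot\to A)$. Rep gives $TT(\Box^n\bot\to A)$, and hence $T(\Box^{n+1}\bot\to TA)$. So $T(h_n\to TA)$.

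Suppose instead that $T(h_k\to\neg A)$ for some $k<n$. Rep gives $TT(h_k\to\neg A)$, and hence $T(TA\to T\neg h_k)$. Now
\begin{equation}\label{seeall}
\mathbf{GL}\vdash\neg\Box^n\bot\to\neg\Box\neg h_k\qquad(k<n).
\end{equation}
Therefore $T(h_n\to\neg TA)$.
\end{proof}

\subsection{Completeness}
Let $S$ be $\Th G$ or $\Th G^+$. Let $\alpha$ be the conjunction of (B1)--(B3), U-Inf and Rep, and also of (Sent) if $S=\Th G^+$. Put
\[
\cl G=\{X\subseteq\omega\mid X\vDash\alpha\wedge T\alpha\},\qquad V=J(\cl G).
\]
The class $\cl G$ is arithmetical.

\begin{lem}\label{G}
\begin{itemize}
\item[$(i)$] If $X\in\cl G$ and $Y\in\Mod(X)$, then $X\cap\Sent\subseteq Y$, $\Mod(Y)\subseteq\Mod(X)$ and $Y\in\cl G$.
\item[$(ii)$] Let $\cl D\subseteq\cl G$, and suppose that for every $Y\in\cl D$ there is $\cl D'\subseteq\cl D$ with $Y\cap\Sent=J(\cl D')$. Then $J(\cl D)\in\cl G$. If $S=\Th G$, the same holds after adding any numbers outside $\Sent$ to $J(\cl D)$.
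\item[$(iii)$] $V\in\cl G$, and $V\subseteq X$ for all $X\in\cl G$.
\item[$(iv)$] Every theorem of $S$ holds throughout $\cl G$.
\end{itemize}
\end{lem}
\begin{proof}
For $(i)$, if $A\in X\cap\Sent$, then $TA\in X$ by Rep, so $A\in Y$. This gives both inclusions. Since $\alpha\in X$, the set $Y$ satisfies $\alpha$ and $T\alpha$.

For $(ii)$, the hypothesis gives $J(\cl D)\subseteq Y$ for all $Y\in\cl D$, and this is Rep for $J(\cl D)$. The rest of $\alpha$ follows from Lemma \ref{basic}$(i)$, and $\alpha\in J(\cl D)$ because $\cl D\subseteq\cl G$.

By $(i)$ and Lemma \ref{basic}$(ii)$, the class $\cl G$ itself satisfies the hypothesis of $(ii)$. This gives $(iii)$.

For $(iv)$, the set $V$ is closed under Intro because $V\subseteq X$ for all $X\in\cl G$. It is closed under Elim because $V\in\cl G$. The rule $\neg$Elim never applies, by Example \ref{full}.
\end{proof}

\begin{thm}(Completeness for $\Th G$)
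$\ML(\Th G)=\mathbf{GL}$.
\end{thm}
\begin{proof}
Let $\varphi$ fail in a finite transitive irreflexive model. Choose distinct $j_w\notin\Sent$, and define recursively $X_w=J(\{X_v\mid wRv\})\cup\{j_w\}$. By Lemma \ref{G}$(ii)$, each $X_w$ is in $\cl G$. Put $p^*=\bigvee_{w\Vdash p}T\bar j_w$. By induction on $\psi$, we have $X_w\vDash\psi^*$ iff $w\Vdash\psi$. So $\Th G\nvdash\varphi^*$.
\end{proof}

For the rest of the section, $S=\Th G^+$. Since $V\in\cl G$, Theorem \ref{soundG} holds in $V$. Thus any two models of $h_n$ in $\cl G$ satisfy the same sentences, and so they are equal. The next two lemmas show that this uniqueness fails higher up.

\begin{lem}\label{nothyp}
The set $V$ is not $\Delta^1_1$.
\end{lem}
\begin{proof}
Suppose it is, and take $\lhd$, $g$ and $\mathrm{Win}$ from Theorem \ref{hyp}$(iii)$ for $Z=V$. By simultaneous diagonalization, choose formulas with
\begin{align*}
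\mathrm{yes}(x)&\leftrightarrow\exists y\,(y\lhd x\wedge T\gn{\mathrm{no}(\dot y)}),\\
\mathrm{no}(x)&\leftrightarrow\forall y\,(y\lhd x\to T\gn{\mathrm{yes}(\dot y)}).
\end{align*}
By Lemma \ref{G}$(iii)$, a sentence in which $T$ occurs only positively belongs to $V$ iff $V$ satisfies it. Apply this to the two right-hand sides. Induction along $\lhd$ then gives
\[
\mathrm{yes}(\bar x)\in V\iff x\in\mathrm{Win},\qquad \mathrm{no}(\bar x)\in V\iff x\notin\mathrm{Win}.
\]
Finally, choose a sentence $B$ with $B\leftrightarrow\exists y\,(g(\gn B)=y\wedge\mathrm{no}(y))$. Then $B\in V$ iff $g(B)\notin\mathrm{Win}$ iff $B\notin V$, a contradiction.
\end{proof}

\begin{lem}\label{wide}
There is a sentence $A$ such that $A\wedge T\neg A$ has infinitely many models in $\cl G$.
\end{lem}
\begin{proof}
Suppose not. Let $A$ be any sentence with a model in $\cl G$, so that $V\vDash\neg T\neg A$. L\"ob's axiom holds in $V$, and it gives $V\vDash\neg T\neg(A\wedge T\neg A)$. Thus $A\wedge T\neg A$ has a model in $\cl G$, and by assumption it has only finitely many. Finitely many conditions of the form $k\in X$ or $k\notin X$ isolate one of them. By Theorem \ref{hyp}$(i)$, that model is $\Delta^1_1$. Hence, for all sentences $A$,
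\[
\exists X\,(X\in\cl G\wedge X\vDash A)\iff\exists X\in\Delta^1_1\,(X\in\cl G\wedge X\vDash A).
\]
The satisfaction relation is $\Delta^1_1$. So the left side is $\Sigma^1_1$, and the right side is $\Pi^1_1$ by Theorem \ref{hyp}$(ii)$. Both sides say that $\neg A\notin V$. This contradicts Lemma \ref{nothyp}.
\end{proof}

The models supplied by Lemma \ref{wide} do not see one another, so they can be used as markers. We will recognize a world by the set of markers that it sees.

\begin{thm}\label{compG}(Completeness for $\Th G^+$)
Let $\varphi$ have $N$ boxed subformulas. Let $\Lambda$ be the conjunction of the formulas $\lambda_n(p)$, for $n\leq N$ and $p$ a variable of $\varphi$. Then $\varphi\in\ML(\Th G^+)$ iff $\mathbf{GL}\vdash\Lambda\to\varphi$.
\end{thm}
\begin{proof}
One direction is Theorem \ref{soundG}. For the other, take a finite transitive irreflexive rooted model $(W,R,\Vdash)$ whose root satisfies $\Lambda\wedge\neg\varphi$. The \emph{height} of a point is the unique $n$ for which it satisfies $h_n$. If necessary, add new roots one after another, each seeing all earlier points, until some point has height greater than $N$. The formula $\varphi$ still fails at some point.

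The old root and each new point are alone at their heights. Hence, by $\Lambda$, any two points of the same height $n\leq N$ agree on the variables of $\varphi$. A point of height $n$ sees points of exactly the heights below $n$. By induction on $n$, two such points therefore agree on all subformulas of $\varphi$.

For a subformula $\Box\psi$, the formula $\Box\psi\wedge\neg\psi$ holds at no more than one of the heights $0,\ldots,N$. So there is $s\leq N$ such that
\begin{equation}\label{refl}
\Box\psi\to\psi\text{ holds at height }s,\text{ for every subformula }\Box\psi\text{ of }\varphi.
\end{equation}
For $i\leq s$, fix a point $e_i$ of height $i$. Let $U$ be the set of points of height greater than $s$, which is nonempty. For $w\in U$, put $U_w=\{w\}\cup\{v\in U\mid wRv\}$.\\

\textbf{The markers.} Take $A$ from Lemma \ref{wide}. The sentence $\Box^s\bot$ has at most $s$ models in $\cl G$. So we can choose distinct models $M_w\in\cl G$, for $w\in U$, of $A\wedge T\neg A\wedge\neg\Box^s\bot$. Let $A_w$ be a conjunction of $A\wedge T\neg A$ with sentences $T\bar k$ or $\neg T\bar k$, chosen so that $M_v\vDash A_w$ iff $v=w$. Put
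\[
\cl B_w=\{M_w\}\cup\Mod(M_w).
\]
By Lemma \ref{G}$(i)$, $\cl B_w\subseteq\cl G$, every $Y\in\cl B_w$ has $\Mod(Y)\subseteq\cl B_w$, and every $Y\in\cl B_w$ satisfies $T\neg A$. The members of $\Mod(M_w)$ satisfy $\neg A$. Hence $M_w$ is the only model of $A_w$ in $\bigcup_v\cl B_v$.\\

\textbf{The upper worlds.} By recursion on the height of $w\in U$, define
\[
\cl D_w=\bigcup_{v\in U_w}\cl B_v\ \cup\ \{X_v\mid v\in U_w,\ v\neq w\},\qquad X_w=J(\cl D_w).
\]
If $v\in U_w$, then $\cl D_v\subseteq\cl D_w$. So Lemma \ref{G}$(ii)$ gives $X_w\in\cl G$, by induction. Since $M_w\in\cl D_w$, we have $X_w\vDash\neg T\neg A$, and therefore $X_w$ satisfies no $A_v$. It follows that
\begin{equation}\label{marks}
X_w\vDash\neg T\neg A_v\iff v\in U_w.
\end{equation}

\textbf{The labels.} Let $\cl D$ consist of all the $X_w$ and all members of the $\cl B_w$. Define
\begin{align*}
\sigma_w&=\bigwedge_{v\in U_w}\neg T\neg A_v\wedge\bigwedge_{v\in U\setminus U_w}T\neg A_v&&(w\in U),\\
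\sigma_{e_i}&=T\neg A\wedge h_i&&(i<s),\\
\sigma_{e_s}&=T\neg A\wedge\neg\Box^s\bot.
\end{align*}
The sets $U_w$ are distinct. So, by (\ref{marks}), $X_w$ satisfies $\sigma_w$ and no other sentence of this list. A member of $\cl B_w$ satisfies $T\neg A$, and hence every $T\neg A_v$. It therefore satisfies exactly one $\sigma_{e_i}$ and no other sentence of the list. Call $y$ the \emph{label} of $Y\in\cl D$ if $Y\vDash\sigma_y$. Let $p^*$ be the disjunction of the $\sigma_y$ with $y\Vdash p$.\\

\textbf{Claim.} If $Y\in\cl D$ has label $y$ and $\psi$ is a subformula of $\varphi$, then $Y\vDash\psi^*$ iff $y\Vdash\psi$.\\

Use induction on $\psi$. Only the box needs attention. We have $Y=J(\cl S)$ for a class $\cl S\subseteq\cl D$, namely $\cl S=\cl D_w$ if $Y=X_w$, and $\cl S=\Mod(Y)$ otherwise. Using (\ref{seeall}), the labels that occur in $\cl S$ are as follows.
\begin{itemize}
\item If $y=e_i$ with $i<s$, they are exactly $e_0,\ldots,e_{i-1}$.
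\item If $y=e_s$, they are $e_0,\ldots,e_{s-1}$, and possibly $e_s$.
\item If $y=w\in U$, they are $e_0,\ldots,e_s$ and the successors of $w$ in $U$. Here $M_w$ has label $e_s$, and $\Mod(M_w)$ supplies the lower labels.
\end{itemize}
In each case, $y\Vdash\Box\psi$ iff $\psi$ holds at all the labels that occur in $\cl S$. In the second case this uses (\ref{refl}). The claim now follows from the induction hypothesis.

The formula $\varphi$ fails at a point of $U$ or at some $e_i$, and all these points occur as labels. So $\varphi^*$ fails in a member of $\cl G$. By Lemma \ref{G}$(iv)$, $\Th G^+\nvdash\varphi^*$.
\end{proof}

Theorems \ref{soundG} and \ref{compG} show that $\ML(\Th G^+)=\mathbf{GL}\oplus\{\lambda_n\mid n\geq0\}$, and that this logic is decidable. Consider the transitive frame with one point at each height below $n$, two points at height $n$, and a root that sees them all. It validates $\mathbf{GL}$ and $\lambda_k$ for $k<n$, but not $\lambda_n$. So the logic is not finitely axiomatizable. It is contained in $\mathbf{GL.3}$, the logic of finite strict linear orders. Since $\mathbf{GL}$ and $\mathbf{GL.3}$ are finitely axiomatizable, it differs from both.

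\section{The Theories $\Th B$, $\Th C$, $\Th H$, $\Th I$ and $\Th{VF}$}
These theories lack Intro. The worlds seen from a model need not satisfy the truth axioms, so they can treat boxed formulas almost as independent atoms. The task is to satisfy Rep, Del and the axioms of $\Th{VF}$ for all sentences, and not only for realizations of modal formulas.

\subsection{Soundness}
Each modal schema in Theorem \ref{main1}$(iv)$--$(vi)$ is realized by instances of an axiom of the corresponding theory, so soundness is immediate. We still have to deal with the rules. Those of $\Th H$ and $\Th{VF}$, as well as Del and Cons, follow from Out. The theories $\Th B$ and $\Th C$ have no rules. For $\Th I$ we have the following.

\begin{lem}\label{rulesI}
Every $X\subseteq\Sent$ that satisfies the axioms of $\Th I$ satisfies all theorems of $\Th I^+$.
\end{lem}
\begin{proof}
Let $\cl I$ be the class of these sets. By Example \ref{full}, it suffices to show that $J(\cl I)$ is closed under Elim. Let $X_0$ be the least fixed point of the monotone operator $\Psi(Z)=J(\{Y\subseteq\omega\mid Z\subseteq Y\})$. It satisfies Rep by the definition of $\Psi$. It satisfies each of its own members, and hence Del. So $X_0\in\cl I$.

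For any $X\in\cl I$, Rep shows that every member of $\Mod(X)$ includes $X$. Thus $\Psi(X)\subseteq J(\Mod(X))=X$, and so $X_0\subseteq X$. If $TA\in J(\cl I)$, then $A\in X_0=\Psi(X_0)$. Therefore $A$ holds in every $X\in\cl I$.
\end{proof}

\subsection{Completeness}
\begin{thm}(Completeness)
Let $S$ be one of the five theories, and let $L$ be the logic assigned to it in Theorem \ref{main1}. If $\varphi\notin L$, then $\varphi\notin\ML(S^+)$.
\end{thm}
\begin{proof}
A \emph{valuation} is a maximal propositionally consistent set of modal formulas, with boxed formulas treated as atoms. Choose a valuation $r\supseteq L\cup\{\neg\varphi\}$. Let $\cl U$ be the set of valuations that include $\{\psi\mid\Box\psi\in r\}$. Since $\mathbf K^-\subseteq L$,
\begin{equation}\label{flat}
\Box\psi\in r\iff\psi\in u\text{ for all }u\in\cl U.
\end{equation}

For each variable $p$, choose two sentences $f_p,g_p$, called \emph{flags}. All flags are distinct and begin with a vacuous quantifier $\forall v_1$. For $\Th B$ they are false arithmetical sentences, and for $\Th C$ they are true arithmetical sentences. For the other theories they are truth-tellers, obtained by diagonalization, so that $Y\vDash f$ iff $f\in Y$. Define
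\[
p^*=\begin{cases}\forall v_0\,(Tf_p\leftrightarrow Tg_p)&\text{if }p\in r,\\ \forall v_0\,\neg(Tf_p\leftrightarrow Tg_p)&\text{if }p\notin r.\end{cases}
\]
By unique readability, the map $\psi\mapsto\psi^*$ is injective and no $\psi^*$ is a flag. Let $\Delta$ consist of the flags and all sentences $\psi^*$. If $\neg A\in\Delta$, then $A=\psi^*$ for some $\psi$, and in particular $A\in\Delta$.

For $Y\subseteq\omega$, let $u_Y=\{\psi\mid Y\vDash\psi^*\}$. This valuation depends only on $Y\cap\Delta$. More exactly, $u_Y=u$ iff the following two conditions hold:
\begin{itemize}
\item[$(a)$] $\psi^*\in Y$ iff $\Box\psi\in u$, for every $\psi$;
\item[$(b)$] $Y$ contains exactly one of $f_p,g_p$ iff $u$ and $r$ disagree on $p$, for every $p$.
\end{itemize}
So every valuation is $u_P$ for some $P\subseteq\Delta$. Moreover, $P$ can be chosen to contain, or to omit, any one given flag. Our goal is a set $X\subseteq\Sent$ that satisfies the axioms of $S$ and has $u_X=r$. By the preceding subsection, such a set satisfies all theorems of $S^+$, and it refutes $\varphi^*$.\\

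\textbf{The cases $\Th B$ and $\Th C$.} By $\mathbf D$ and $\mathbf{D_c}$, the set $\cl U$ has a single member $u$. Choose $P\subseteq\Delta$ with $u_P=u$. Put $Y=(\Sent\setminus\Delta)\cup P$ for $\Th B$, and $Y=P$ for $\Th C$. Let $X=J(\{Y\})$. Then $\psi^*\in X$ iff $\psi\in u$ iff $\Box\psi\in r$. The set $X$ contains no flags in the first case and all flags in the second. Hence $u_X=r$.

By Lemma \ref{basic}, only Rep or Del remains. For $\Th B$, Rep says that $X\subseteq Y$. This holds outside $\Delta$. If $\psi^*\in X$, then $\Box\Box\psi\in r$ by $\mathbf 4$, so $\Box\psi\in u$ and $\psi^*\in Y$. For $\Th C$, Del says that $Y\subseteq X$. This holds for flags. If $\psi^*\in Y$, then $\Box\Box\psi\in r$, so $\Box\psi\in r$ by $\mathbf{C4}$, and $\psi^*\in X$.\\

\textbf{The cases $\Th H$, $\Th I$ and $\Th{VF}$.} For $\Th H$ and $\Th{VF}$, the schema $\mathbf T$ gives $r\in\cl U$. Call a set \emph{coherent} if it contains no sentence together with its negation. Put
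\[
\Pi=\{P\subseteq\Delta\mid u_P\in\cl U\},\qquad Z[P]=(Z\setminus\Delta)\cup P.
\]
Let $\cl Y(Z)$ be the class of all $Y\subseteq\Sent$ with $Z\setminus\Delta\subseteq Y$ and $u_Y\in\cl U$. For $\Th{VF}$, require in addition that $Y$ be coherent. The operator $Z\mapsto J(\cl Y(Z))$ is monotone. Let $X$ be its least fixed point.\\

\textbf{Claim.} $X[P]\in\cl Y(X)$ for every $P\in\Pi$.\\

This is immediate except for $\Th{VF}$. In that case we show, by induction on the stages $Z$ of the fixed point, that all sets $Z[P]$ with $P\in\Pi$ are coherent. For $Z=\emptyset$, a pair $A,\neg A\in P$ would give $\Box\psi,\Box\neg\psi\in u_P$ for some $\psi$. This contradicts $\Box\mathbf D$ and (\ref{flat}). Limit stages are clear.

Assume the assertion for $Z$, and let $Z'=J(\cl Y(Z))$. Since $\cl Y(Z)\neq\emptyset$, the set $Z'$ is coherent. Suppose $A,\neg A\in Z'[P]$. They are not both in $P$, and not both in $Z'$. Since $\neg A\in\Delta$ implies $A\in\Delta$, we must have $A\in P$ and $\neg A\in Z'\setminus\Delta$. Then $A$ is a flag. Being a truth-teller, it holds in $Z[P]\in\cl Y(Z)$. This contradicts $\neg A\in Z'$, and the claim is proved.

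By the claim and (\ref{flat}), $\psi^*\in X$ iff $\Box\psi\in r$. If $\cl U=\emptyset$, then $X=\Sent$ contains all flags. Otherwise each flag is omitted by some $X[P]$ with $P\in\Pi$. It is false there, so $X$ contains no flags. In both cases $u_X=r$. It remains to check the axioms not covered by Lemma \ref{basic}.

\emph{Rep.} We need $X\subseteq Y$ for every $Y\in\cl Y(X)$. This holds outside $\Delta$. If such a $Y$ exists, then $X$ contains no flags. If $\psi^*\in X$, then $\Box\Box\psi\in r$ by $\mathbf 4$, so $\Box\psi\in u_Y$ and $\psi^*\in Y$.

\emph{Out, for $\Th H$ and $\Th{VF}$.} We have $u_X=r\in\cl U$, and $X$ is coherent because $\cl Y(X)\neq\emptyset$. Thus $X\in\cl Y(X)$, and $X$ satisfies all its members.

\emph{Del, for $\Th I$.} Let $A$ be a sentence outside $X$, so that $\cl U\neq\emptyset$. We need $P\in\Pi$ with $A\notin X[P]$. If $A\notin\Delta$, any $P$ will do. If $A$ is a flag, choose $P$ to omit it. If $A=\psi^*$, then $\Box\psi\notin r$, so $\Box\Box\psi\notin r$ by $\mathbf{C4}$. Some $u\in\cl U$ therefore omits $\Box\psi$, and we take $P$ with $u_P=u$.

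\emph{The additional axioms of $\Th{VF}$.} The last two hold because the members of $\cl Y(X)$ are coherent sets of sentences. For the first, suppose $\neg A\notin X$. We need $Y\in\cl Y(X)$ with $A\in Y$. If $A$ is a flag, take $X[P]$ with $A\in P$. If $A=\psi^*$, then $\Box\neg\psi\notin r$, so $\Box\neg\Box\psi\notin r$ by $\mathbf{Neg}$. Some $u\in\cl U$ therefore contains $\Box\psi$, and we take $X[P]$ with $u_P=u$.

Finally, let $A\notin\Delta$. Choose $P\in\Pi$, making sure that it omits $B$ if $A=\neg B$ for a flag $B$. Put $Y=X[P]\cup\{A\}$. The sentence $\neg A$ is in neither $X$ nor $\Delta$, so it is not in $Y$. Suppose $A=\neg B$. Then $B\notin X$, since otherwise $\neg\neg B\in X$. Also $B$ is not of the form $\psi^*$, since $A\notin\Delta$, and so $B\notin P$. Hence $Y$ is coherent, and it belongs to $\cl Y(X)$.
\end{proof}

This completes the proofs of Theorems \ref{main1} and \ref{main2}.

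\section{A Remark on Provability in $\omega$-Logic}
For $\Th G^+$, the class $\cl G$ is exactly the class of models of the theory with standard arithmetic. So $V$ is the set of its consequences in $\omega$-logic. The proof of Theorem \ref{compG} uses only members of $\cl G$, and hence the modal logic stays the same if the $\omega$-rule is added.

This should be compared with Solovay's theorem that provability in analysis under the $\omega$-rule has the logic $\mathbf{GL}$ (see \cite{Bo}). There, sentences about sets are available to distinguish two worlds of the same height. In $\Th G^+$, the only symbol whose interpretation can vary is the predicate that interprets the box. As a result the worlds of finite height are completely determined, which is what the axioms $\lambda_n$ record. The worlds of infinite height are still varied enough to refute every other principle.

Our argument for this last fact does not exhibit the sentence of Lemma \ref{wide}, and a natural example would be of interest. We have also left aside the theories given by non-maximal sets of the twelve principles, and the logics of individual supervaluational fixed points.

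\begin{thebibliography}{99}
\bibitem{AT} A. Akbar Tabatabai, Provability interpretation of propositional and modal logics, arXiv:1704.07677, 2017.
\bibitem{Bo} G. Boolos, \emph{The Logic of Provability}, Cambridge University Press, 1993.
\bibitem{Ca} A. Cantini, A theory of formal truth arithmetically equivalent to $\mathrm{ID}_1$, \emph{Journal of Symbolic Logic} 55 (1990), 244--259.
\bibitem{CZa} A. Chagrov and M. Zakharyaschev, \emph{Modal Logic}, Oxford University Press, 1997.
\bibitem{CK} C. C. Chang and H. J. Keisler, \emph{Model Theory}, third edition, North-Holland, 1990.
\bibitem{CZ} M. Czarnecki and K. Zdanowski, A modal logic of a truth definition for finite models, \emph{Fundamenta Informaticae} 164 (2019).
\bibitem{DH} P. Dopico and D. Hayashi, Axiomatic theories of supervaluational truth: completing the picture, arXiv:2410.12471, 2024.
\bibitem{FS} H. Friedman and M. Sheard, An axiomatic approach to self-referential truth, \emph{Annals of Pure and Applied Logic} 33 (1987), 1--21.
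\bibitem{HLW} V. Halbach, H. Leitgeb and P. Welch, Possible-worlds semantics for modal notions conceived as predicates, \emph{Journal of Philosophical Logic} 32 (2003), 179--223.
\bibitem{Kr} S. Kripke, Outline of a theory of truth, \emph{Journal of Philosophy} 72 (1975), 690--716.
\bibitem{LR} G. E. Leigh and M. Rathjen, An ordinal analysis for theories of self-referential truth, \emph{Archive for Mathematical Logic} 49 (2010), 213--247.
\bibitem{Mc} V. McGee, How truthlike can a predicate be? A negative result, \emph{Journal of Philosophical Logic} 14 (1985), 399--410.
\bibitem{NS} C. Nicolai and J. Stern, The modal logics of Kripke--Feferman truth, \emph{Journal of Symbolic Logic} 86 (2021); arXiv:2004.07275.
\bibitem{Sa} G. E. Sacks, \emph{Higher Recursion Theory}, Springer, 1990.
\bibitem{So} R. M. Solovay, Provability interpretations of modal logic, \emph{Israel Journal of Mathematics} 25 (1976), 287--304.
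\bibitem{St} S. Standefer, Solovay-type theorems for circular definitions, \emph{Review of Symbolic Logic} 8 (2015), 467--487.
\bibitem{Vi} A. Visser, The provability logics of recursively enumerable theories extending Peano arithmetic at arbitrary theories extending Peano arithmetic, \emph{Journal of Philosophical Logic} 13 (1984), 97--113.
\end{thebibliography}

\end{document}
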